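\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bT{\mathbb{T}}
\newcommand\bM{\mathbb{M}}
\newcommand\cC{\mathcal{C}}

\begin{document}

\title[Nonlocal Hamilton--Jacobi equations]
{Maximal regularity for nonlocal Hamilton--Jacobi equations
with free terms in Morrey spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the nonlocal version of the maximal $L_{q}$-regularity
conjecture of P.-L. Lions for parabolic and stationary Hamilton--Jacobi
equations. The diffusion has order $\sigma\in(1,2)$ and a measurable
kernel, the growth in the gradient is any power $\gamma>1$, and $q$ goes
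down to the scaling exponent. The result follows from a pointwise
gradient bound, valid when the free term is small in a critical
Morrey space.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix an integer $d\geq1$ and numbers $\sigma\in(1,2)$, $\gamma>1$,
$K\geq1$, $T>0$. We write $z=(t,x)$ for the points of
$\bR^{d+1}_{T}=(-\infty,T]\times\bR^{d}$ and $D$ for the gradient in $x$,
and we put
$$
B_{r}(x)=\{y:|x-y|<r\},\quad B_{r}=B_{r}(0),\quad
Q_{r}(t,x)=(t-r^{\sigma},t)\times B_{r}(x).
$$
The word ``periodic'' means $1$-periodic in each coordinate of $x$, and
$\bT^{d}$ is the corresponding torus. Let $\cC$ be the set of smooth
periodic functions on $\bR^{d+1}_{T}$ that are bounded together with each
of their derivatives. For $p\geq1$ introduce
$$
[f]_{p,r}(z)=\Big(\frac{1}{|Q_{r}(z)|}\int_{Q_{r}(z)}|f|^{p}\Big)^{1/p},
\quad \bM_{p}f(z)=\sup_{r>0}[f]_{p,r}(z).
$$

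Given an even Borel function $k$ on $\bR^{d}$ with
$K^{-1}\leq|y|^{d+\sigma}k(y)\leq K$, set
$$
Au(x)=\text{\rm p.v.}\int_{\bR^{d}}\big(u(x)-u(x+y)\big)k(y)\,dy,\quad
L=\partial_{t}+A.
$$
We are also given a periodic function $H(t,x,\xi)$, which is continuously
differentiable in $\xi\in\bR^{d}$, uniformly continuous on
$\bR^{d+1}_{T}\times B_{R}$ for each $R$, and satisfies
\begin{gather}
|H(t,x,0)|\leq K,\quad |D_{\xi}H|\leq K(1+|\xi|^{\gamma-1}),\label{H1}\\
\xi\cdot D_{\xi}H-H\geq K^{-1}|\xi|^{\gamma}-K,\label{H2}\\
|H(t,x,\xi)-H(t,y,\xi)|\leq\omega(|x-y|)|\xi|^{\gamma}+K,\label{H3}
\end{gather}
where $\omega$ is nondecreasing and $\omega(0+)=0$. No convexity is
assumed. Our subject is the equation
\begin{equation}\label{eq}
Lu+H(t,x,Du)=f,
\end{equation}
the model case being $A=(-\Delta)^{\sigma/2}$, $H=|\xi|^{\gamma}$. Put
$$
\gamma'=\gamma/(\gamma-1),\quad \mu=(\sigma-1)\gamma'.
$$
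In the model case, replacing $u$ with $r^{\mu-\sigma}u(r^{\sigma}t,rx)$
replaces $f$ with $r^{\mu}f(r^{\sigma}t,rx)$. Thus condition
\eqref{morrey} below is scale invariant.

\begin{theorem}\label{thm1}
For each $p\in(1,\infty)$ there is
$\bar f=\bar f(d,\sigma,\gamma,K,p)>0$ with the following property.
Let $u\in\cC$ satisfy \eqref{eq} in $\bR^{d+1}_{T}$, and suppose that, for
some $\rho_{0}\in(0,1]$,
\begin{equation}\label{morrey}
[f]_{p,r}(z)\leq\bar f\,r^{-\mu}\quad\text{for all}\quad
z\in\bR^{d+1}_{T},\ r\leq\rho_{0}.
\end{equation}
Then everywhere in $\bR^{d+1}_{T}$
\begin{equation}\label{point}
|Du|^{\gamma}\leq\bM_{p}f+N,
\end{equation}
with $N$ determined by $d,\sigma,\gamma,K,p,\omega$, and $\rho_{0}$.
\end{theorem}

Denote by $W_{q}(T)$ the space of periodic functions on $\bR^{d+1}_{T}$
that vanish for $t\leq0$ and for which $u$, $\partial_{t}u$, and
$(-\Delta)^{\sigma/2}u$ are in $L_{q}((-\infty,T)\times\bT^{d})$.
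Functions given for $t>0$ are extended by zero to $t\leq0$. As usual,
$H^{\sigma}_{q}(\bT^{d})$ is the space of Bessel potentials.

\begin{theorem}\label{thm2}
Let $q\in(1,\infty)$.

(i) If $q\geq(d+\sigma)/\mu$, then for every
$f\in L_{q}((0,T)\times\bT^{d})$ equation \eqref{eq} in
$(0,T)\times\bR^{d}$ has a unique solution $u\in W_{q}(T)$, and
\begin{equation}\label{maxreg}
\|\partial_{t}u\|_{L_{q}}+\|(-\Delta)^{\sigma/2}u\|_{L_{q}}
+\|\,|Du|^{\gamma}\|_{L_{q}}\leq N,
\end{equation}
the norms being taken over $(0,T)\times\bT^{d}$. The constant $N$ is
determined by $d,\sigma,\gamma,K,\omega,q,T$, and an upper bound for
$\|f\|_{L_{q}}$. If $q=(d+\sigma)/\mu$, it also depends on the rate at
which $\sup_{z}\|f\|_{L_{q}(Q_{r}(z))}$ tends to zero with $r$.

(ii) If $q\geq d/\mu$, $H$ is independent of $t$, and
$u\in H^{\sigma}_{q}(\bT^{d})$ satisfies $Au+H(x,Du)=f$, then
$$
\|(-\Delta)^{\sigma/2}u\|_{L_{q}(\bT^{d})}
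+\|\,|Du|^{\gamma}\|_{L_{q}(\bT^{d})}\leq N.
$$
Here $N$ is determined by $d,\sigma,\gamma,K,\omega,q$, an upper bound for
$\|f\|_{L_{q}(\bT^{d})}$, and, if $q=d/\mu$, the rate at which
$\sup_{x}\|f\|_{L_{q}(B_{r}(x))}$ tends to zero with $r$.
\end{theorem}

P.-L. Lions conjectured that, for $-\Delta u+|Du|^{\gamma}=f$ on the torus,
a bound for $f$ in $L_{q}$ with $q>d/\gamma'$ gives a bound in $L_{q}$ for
each of the two terms on the left. Cirant and Goffi \cite{CG_21a} proved
this for $q>2$ by an integral Bernstein method, and Cirant and Verzini
\cite{CV_22} gave a blow-up proof of local estimates for $\gamma>2$.
For the parabolic equation, the adjoint method of \cite{CG_21b} reached the
scaling exponent $(d+2)/\gamma'$ in the subquadratic case, and Cirant
\cite{Ci_25} reached it for $\gamma>2$. End-point results for $\gamma>2$
were recently obtained by Kong \cite{Ko_26} and by Kong and Zeng
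\cite{KZ_26}. All these papers deal with second-order diffusions.

For nonlocal equations with superlinear Hamiltonians and bounded or more
regular data, H\"older and Lipschitz estimates are available, see
\cite{BKLT_15}, \cite{BLT_17}, \cite{CLLT_26}. The work closest to ours is
that of Goffi \cite{Go_21}, who carried the adjoint method over to the
parabolic equation with the fractional Laplacian and $f\in L_{q}$.
As with the Laplacian, this method comes down to the scaling exponent only
for subnatural growth, $\gamma<\sigma$. To our knowledge, the range
$\gamma>\sigma$, the end-point, and the stationary problem were open even
in the model case. Theorem \ref{thm2} settles them. We also do not know of
earlier estimates like \eqref{point} for these equations.

Our starting point is the idea of Dong and Krylov \cite{DK_22}. There a
drift that is small in a critical Morrey space is absorbed, by Adams's
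theorem \cite{Ad_75}, in the equation for an auxiliary function, and this
function is then compared with the solution. In \eqref{eq} the role of the
drift is played by $|Du|^{\gamma-1}$, which is not known to be small.
However, $|Dw|^{\gamma-1}$ is small if $w$ is a potential of a majorant of
$|f|$. This makes $u-w$ and $u+w$ almost a subsolution and a supersolution
of the equation with bounded free term. By comparing them we find that the
oscillation of $u$ on small scales is small in the critical sense, and then
the absorption works for $u$ itself.

Several tools are borrowed. We use Adams's theorem in the pointwise form
given by Hedberg's argument \cite{He_72}, and the argument of Coifman and
Rochberg \cite{CR_80} for powers of maximal functions. Potentials serve as
supersolutions for gradient nonlinearities in \cite{HMV_99}. The comparison
combines the doubling of variables of Ishii and Lions \cite{IL_90} with a
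factor close to one, as in the weak Bernstein method of Barles
\cite{Ba_91}, and with a lower bound for $A$ in the spirit of
Constantin and Vicol \cite{CV_12}.

\begin{remark}\label{rem1}
The exponent in Theorem \ref{thm2}(i) cannot be lowered. Let
$H=|\xi|^{\gamma}$, $1<q<(d+\sigma)/\mu$, and $n\geq1$. The Lipschitz
function $-(t-|x|)_{+}$ satisfies $\partial_{t}U+|DU|^{\gamma}=0$ almost
everywhere. Hence a sufficiently fine mollification $U$ of it, considered
for $t\leq1$, vanishes if $t\leq-1$ or $|x|\geq2$ and satisfies
$$
\|\partial_{t}U+|DU|^{\gamma}\|_{L_{q}}\leq n^{-1}\|\,|DU|^{\gamma}\|_{L_{q}}.
$$
For small $\varepsilon$ and large $a$, let $u\in\cC$ be the periodic
extension of
$$
a\varepsilon\,U\big(1+a^{\gamma-1}(t-T)/\varepsilon,\,x/\varepsilon\big),
$$
and put $P=a^{\gamma-1}\varepsilon^{\sigma-1}$. Then $u=0$ for $t\leq0$,
the last inequality holds for $u$ as well, and
$$
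\|\,|Du|^{\gamma}\|^{q}_{L_{q}}=c(U)P^{\gamma'q-1}\varepsilon^{d+\sigma-\mu q},
$$
$$
\|Au\|_{L_{q}}\leq N\varepsilon^{-\sigma}\|u\|_{L_{q}}
+N\varepsilon^{2-\sigma}\|D^{2}u\|_{L_{q}}
\leq N(U)P^{-1}\|\,|Du|^{\gamma}\|_{L_{q}}.
$$
Choose $a$ so that $\|\,|Du|^{\gamma}\|_{L_{q}}=n$. Then $P\to\infty$ as
$\varepsilon\downarrow0$, so that $\|f\|_{L_{q}}\leq2$ for small
$\varepsilon$.
\end{remark}

\begin{remark}\label{rem2}
In Theorem \ref{thm2}(ii) with $q=d/\mu>1$, the norm of $f$ alone does not
control $N$. Consider the model case and put $\beta=\sigma-\mu$. Let
$\varphi=|x|^{\beta}/\beta$, or $\varphi=\log|x|$ if $\beta=0$. Then
$|D\varphi|^{\gamma}=|x|^{-\mu}$ and $A\varphi=-c|x|^{-\mu}$, where
$$
c=2^{\sigma-1}\frac{\Gamma(\mu/2)\,\Gamma((d+\beta)/2)}
{\Gamma((d-\mu)/2)\,\Gamma(1-\beta/2)}>0.
$$
Thus $v=c^{1/(\gamma-1)}\varphi$ solves $Av+|Dv|^{\gamma}=0$. Its
mollifications $v_{\varepsilon}$ satisfy
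$$
Av_{\varepsilon}+|Dv_{\varepsilon}|^{\gamma}=\varepsilon^{-\mu}F(x/\varepsilon),
\quad |F(x)|\leq N(1+|x|)^{-\mu-1}.
$$
Cutting $v_{\varepsilon}$ off outside $B_{1/4}$ and extending it
periodically changes the free term on the period cube by a uniformly
bounded function. So the free terms stay bounded in $L_{d/\mu}(\bT^{d})$,
while the norms of $|Dv_{\varepsilon}|^{\gamma}$ tend to infinity. For
$1<p<q$ these free terms satisfy \eqref{morrey} with a fixed large constant
in place of $\bar f$. Hence smallness is needed in Theorem \ref{thm1}.
We do not know whether the extra dependence on $f$ at the end-point of
Theorem \ref{thm2}(i) is necessary.
\end{remark}

\begin{remark}\label{rem3}
Zero initial data are not a restriction. Suppose that the initial value is
the trace at $t=0$ of a function $u^{0}$ with
$\partial_{t}u^{0},(-\Delta)^{\sigma/2}u^{0}\in L_{q}((-1,0)\times\bT^{d})$
and $u^{0}(-1,\cdot)=0$. Define $f$ for $-1<t<0$ as
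$Lu^{0}+H(t,x,Du^{0})$, which is in $L_{q}$ by \eqref{embed} below,
and apply Theorem \ref{thm2}(i) on $(-1,T)$.
\end{remark}

\section{Proof of Theorem \protect\ref{thm1}}

For the time being $\bar f\in(0,1]$ is arbitrary, and $u$, $f$ satisfy
\eqref{eq} and \eqref{morrey}. In this section the constants $N$, $N_{i}$,
$c$ depend only on $d,\sigma,\gamma,K,p$, unless we say otherwise. In
particular, they do not depend on $\bar f$ or $\rho_{0}$. Put
$$
\beta=\sigma-\mu<1,\quad\alpha=(1+\beta_{+})/2,
$$
so that $\beta_{+}<\alpha<1$.

We first collect some properties of $H$, omitting the arguments $t,x$.
Differentiating $sH(\xi/s)$ in $s$ and using \eqref{H2}, we find that, for
$\lambda\in(0,1]$,
\begin{equation}\label{gain}
H(\xi)-\lambda H(\xi/\lambda)\leq(1-\lambda)K
-K^{-1}|\xi|^{\gamma}\int_{\lambda}^{1}s^{-\gamma}\,ds
\leq(1-\lambda)\big(K-K^{-1}|\xi|^{\gamma}\big).
\end{equation}
The first of these inequalities, taken for $|\xi|=1$ and all $\lambda$,
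and \eqref{H1} give
\begin{equation}\label{coerc}
N^{-1}|\xi|^{\gamma}-N\leq H(\xi)\leq N(1+|\xi|^{\gamma}).
\end{equation}
By \eqref{H1} and Young's inequality, for $\varepsilon\in(0,1]$,
\begin{equation}\label{lip}
|H(\xi+\zeta)-H(\xi)|\leq N(1+|\xi|+|\zeta|)^{\gamma-1}|\zeta|
\leq\varepsilon|\xi|^{\gamma}+N\varepsilon^{1-\gamma}|\zeta|^{\gamma}+N.
\end{equation}

Let $G_{\tau}$ be the heat kernel of $A$. It is a probability density on
$\bR^{d}$, and
\begin{equation}\label{heat}
G_{\tau}(x)\leq N\tau(\tau^{1/\sigma}+|x|)^{-d-\sigma},\quad
|DG_{\tau}(x)|\leq N\tau^{-1/\sigma}G_{\tau}(x).
\end{equation}
This is proved in \cite{CZ_16} for $\tau\leq1$ and follows for all $\tau$ by
scaling. Define
$$
P_{\tau}g(t,x)=\int_{\bR^{d}}G_{\tau}(x-y)g(t-\tau,y)\,dy.
$$
Then $P_{\tau}P_{s}=P_{\tau+s}$ and
$|DP_{\tau}g|\leq N\tau^{-1/\sigma}P_{\tau}|g|$. For $g\in\cC$ and $S>0$ we
have
\begin{equation}\label{duhamel}
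\frac{d}{d\tau}P_{\tau}g=-LP_{\tau}g,\quad
g=P_{S}g+\int_{0}^{S}P_{\tau}Lg\,d\tau.
\end{equation}

The function $f$ is bounded and uniformly continuous. By Minkowski's
inequality, so is $\bM_{p}f$. Mollifying it, we find $h\in\cC$ such that
\begin{equation}\label{h}
\bM_{p}f+\bar f\leq h\leq\bM_{p}f+2\bar f.
\end{equation}
In particular, $|f|\leq h$.

\begin{lemma}\label{lem1}
For $r\leq\rho_{0}$ we have
$$
\int_{r^{\sigma}}^{3r^{\sigma}}P_{\tau}h\,d\tau
\leq Nr^{\sigma}\min(h,\bar fr^{-\mu}).
$$
\end{lemma}

Proof. Fix $z=(t,x)$ and let $m=\sup_{\rho\geq r}[f]_{p,\rho}(z)$.
A cylinder of radius $\rho>\rho_{0}$ is covered by
$N(\rho/\rho_{0})^{d+\sigma}$ cylinders of radius $\rho_{0}$. Therefore
\eqref{morrey} and \eqref{h} give
$$
m+\bar f\leq N\min(h(z),\bar fr^{-\mu}).
$$
Let $R\geq r$ and $z'\in Q_{R}(z)$. Then $Q_{\rho}(z')\subset Q_{2R}(z)$ for
$\rho\leq R$, and $Q_{\rho}(z')\subset Q_{2\rho}(z)$ for $\rho>R$. Hence
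$$
\bM_{p}f(z')\leq\big(\bM_{1}(|f|^{p}I_{Q_{2R}(z)})(z')\big)^{1/p}+Nm.
$$
The operator $\bM_{1}$ is of weak type $(1,1)$. By Kolmogorov's inequality,
for each measurable $E\subset Q_{R}(z)$,
$$
\int_{E}h\leq N(m+\bar f)|E|^{1-1/p}|Q_{R}(z)|^{1/p}.
$$
We apply this with $R=2^{j}r$, $j\geq2$, and
$E=E_{j}=(t-3r^{\sigma},t)\times B_{2^{j}r}(x)$, whose measure is
$3\cdot2^{-j\sigma}|Q_{R}(z)|$. By \eqref{heat},
$$
\int_{r^{\sigma}}^{3r^{\sigma}}P_{\tau}h(z)\,d\tau
\leq Nr^{\sigma}\sum_{j\geq2}(2^{j}r)^{-d-\sigma}\int_{E_{j}}h
\leq Nr^{\sigma}(m+\bar f)\sum_{j\geq2}2^{-j\sigma(1-1/p)}.
$$
The series converges, and the lemma follows.

The next statement is the form of Adams's theorem that we need.

\begin{corollary}\label{cor1}
For $r\leq\rho_{0}$ we have
$$
\int_{0}^{2r^{\sigma}}\tau^{-1/\sigma}P_{\tau}h\,d\tau
\leq N\min\big(r^{\sigma-1}h,\ \bar f^{1/\gamma'}h^{1/\gamma}\big).
$$
\end{corollary}

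Proof. Split the range of integration into the intervals
$(\rho^{\sigma},2\rho^{\sigma})$ with $\rho=2^{-j/\sigma}r$, $j\geq0$. By
Lemma \ref{lem1}, the integral is at most
$$
N\sum_{\rho}\min\big(\rho^{\sigma-1}h,\ \bar f\rho^{\sigma-1-\mu}\big).
$$
Since $\sigma>1$, this is at most $Nr^{\sigma-1}h$. Since
$\sigma-1-\mu<0$, it is also at most $N\rho_{*}^{\sigma-1}h$, where
$\rho_{*}=(\bar f/h)^{1/\mu}$ is the value of $\rho$ at which the two
expressions agree. Finally,
$\rho_{*}^{\sigma-1}h=\bar f^{1/\gamma'}h^{1/\gamma}$, as required.

For $r\leq\rho_{0}$ define
$$
w_{r}=2\int_{0}^{2r^{\sigma}}\min(1,2-\tau r^{-\sigma})P_{\tau}h\,d\tau,
\quad v^{\pm}_{r}=u\pm w_{r}.
$$
Clearly, $w_{r}\in\cC$ and $w_{r}\geq0$. By Lemma \ref{lem1}, for
$\kappa\in(0,1)$,
\begin{equation}\label{wdiff}
0\leq w_{r}-w_{\kappa r}\leq2\int_{(\kappa r)^{\sigma}}^{2r^{\sigma}}
P_{\tau}h\,d\tau\leq N(\kappa)\bar fr^{\beta},
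\end{equation}
\begin{equation}\label{wmean}
P_{r^{\sigma}}w_{r}\leq2\int_{r^{\sigma}}^{3r^{\sigma}}P_{\tau}h\,d\tau
\leq N\bar fr^{\beta}.
\end{equation}

Let $\varepsilon\in(0,1]$ and $\Theta\geq1$. We say that
$v^{-},v^{+}\in\cC$ form an {\em $(\varepsilon,\Theta)$-pair\/} if
$v^{-}\leq v^{+}$ and
\begin{equation}\label{pair}
\begin{split}
Lv^{-}+H(t,x,Dv^{-})&\leq\varepsilon|Dv^{-}|^{\gamma}+\Theta,\\
Lv^{+}+H(t,x,Dv^{+})&\geq-\varepsilon|Dv^{+}|^{\gamma}-\Theta.
\end{split}
\end{equation}

\begin{lemma}\label{lem2}
There is $N_{0}\geq1$ such that, if $N_{0}\bar f\leq\varepsilon\leq1$ and
$r\leq\rho_{0}$, then $v^{-}_{r},v^{+}_{r}$ form an
$(\varepsilon,\Theta_{r})$-pair with $\Theta_{r}=N_{0}(\bar fr^{-\mu}+1)$.
\end{lemma}

Proof. Integration by parts in $\tau$, based on \eqref{duhamel}, and
Lemma \ref{lem1} give
$$
Lw_{r}=2h-2r^{-\sigma}\int_{r^{\sigma}}^{2r^{\sigma}}P_{\tau}h\,d\tau
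\geq2h-N\bar fr^{-\mu}.
$$
By Corollary \ref{cor1}, $|Dw_{r}|^{\gamma}\leq N\bar f^{\gamma-1}h$.
Now \eqref{lip} with $\xi=Dv^{\pm}_{r}$ and $\zeta=\mp Dw_{r}$ yields
$$
|H(t,x,Du)-H(t,x,Dv^{\pm}_{r})|\leq\varepsilon|Dv^{\pm}_{r}|^{\gamma}
+N(\bar f/\varepsilon)^{\gamma-1}h+N.
$$
For large $N_{0}$ the middle term on the right is at most $h$. Thus it is
absorbed, together with $|f|\leq h$, by the term $2h$ in $Lw_{r}$. This
gives \eqref{pair} and proves the lemma.

The following lemma is the main step. In it no upper bound on $\Omega$ is
imposed, so the gradient term may well dominate the diffusion on the
scale $r$.

\begin{lemma}\label{lem3}
There is $N_{1}\geq1$ with the following property. Let $\eta\in(0,1/2]$,
$0<\varepsilon\leq\eta/N_{1}$, $r>0$, and $\omega(r)\leq\varepsilon$. Let
$v^{-},v^{+}$ form an $(\varepsilon,\Theta)$-pair, and suppose that, for a
number $\Omega\geq\Theta r^{\sigma}$ and all $t,x,y$,
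\begin{equation}\label{two}
v^{-}(t,x)-v^{+}(t,y)\leq\Omega\,(1+|x-y|/r)^{\alpha}.
\end{equation}
Then for all $t,x,y$
\begin{equation}\label{better}
v^{-}(t,x)-v^{+}(t,y)\leq N_{1}\Omega\,\big(\eta+(|x-y|/r)^{\alpha}\big).
\end{equation}
\end{lemma}

Proof. By translation in $x$, it suffices to prove \eqref{better} for
$(t,x)=(t_{1},0)$, where $t_{1}\leq T$. After subtracting the same constant
from $v^{-}$ and $v^{+}$ we may assume that $v^{-}(t_{1},0)=0$. Put
$J=[t_{1}-r^{\sigma},t_{1}]$ and $\phi(x)=(1+|x|^{2}/r^{2})^{\alpha/2}$.
Observe that
$$
|D\phi|\leq1/r,\quad|A\phi|\leq Nr^{-\sigma},\quad
|\phi(x)-\phi(y)|\leq(|x-y|/r)^{\alpha}.
$$
The second inequality holds because the second differences of $\phi$ with
step $y$ are bounded by $N\min(|y|/r,|y|^{2}/r^{2})$.

{\em Step 1. A lower bound for $v^{+}$}. If $N_{1}$ is large, then
\eqref{coerc} and \eqref{pair} imply $Lv^{-}\leq N\Theta$. Take $t\in J$ and
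$y\in\bR^{d}$. By \eqref{duhamel} with $S=t_{1}-t$, \eqref{two}, and the
bound $\int|x|^{\alpha}G_{S}(x)\,dx\leq Nr^{\alpha}$, we get
\begin{equation}\label{low}
0=v^{-}(t_{1},0)\leq P_{S}v^{-}(t_{1},0)+N\Theta r^{\sigma}
\leq v^{+}(t,y)+N_{2}\Omega\phi(y).
\end{equation}

{\em Step 2. Doubling the variables}. Set $\lambda=1-\eta$,
$N_{3}=1+N_{2}$, and
$$
V(t,x)=\lambda v^{-}(t,x)-\eta N_{2}\Omega\phi(x)
-N_{3}\Omega r^{-\sigma}(t_{1}-t).
$$
For $t\in J$, \eqref{low} shows that $V(t,x)-v^{+}(t,y)$ is at most
$$
\lambda\big(v^{-}(t,x)-v^{+}(t,y)\big)
+\eta N_{2}\Omega\big(\phi(y)-\phi(x)\big)
-N_{3}\Omega r^{-\sigma}(t_{1}-t).
$$
In particular,
\begin{equation}\label{order}
V(t,x)\leq v^{+}(t,x),\quad t\in J.
\end{equation}
For a constant $M\geq\max(2N_{3},N_{2}/\alpha)$, to be chosen later, consider
$$
\Phi(t,x,y)=V(t,x)-v^{+}(t,y)-M\Omega\,(|x-y|/r)^{\alpha}
$$
on $J\times\bR^{d}\times\bR^{d}$. We will show that $\Phi\leq0$. For
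$(t,x)=(t_{1},0)$ this is \eqref{better}, provided that $N_{1}\geq M$.

By the above and \eqref{two},
$$
\Phi\leq N_{3}\Omega\big(1-(|x-y|/r)^{\alpha}-r^{-\sigma}(t_{1}-t)\big).
$$
Also $\Phi\leq0$ for $x=y$ by \eqref{order}, and $\Phi\to-\infty$
uniformly in $t,y$ as $|x|\to\infty$. Suppose that $\Phi^{*}:=\sup\Phi>0$.
Then the supremum is attained at a point $(t,x,y)$ with
$t>t_{1}-r^{\sigma}$ and $0<\rho:=|x-y|<r$. At this point
\begin{equation}\label{first}
\begin{gathered}
\partial_{t}V(t,x)\geq\partial_{t}v^{+}(t,y),\quad
DV(t,x)=Dv^{+}(t,y)=:\xi,\\
|\xi|=\alpha M\Omega r^{-\alpha}\rho^{\alpha-1}\geq\alpha M\Omega/r.
\end{gathered}
\end{equation}

{\em Step 3. The contribution of the diffusion}. Put $\ell=x-y$ and
$$
g(e)=V(t,x+e)-v^{+}(t,y+e),\quad e\in\bR^{d}.
$$
The function $g$ attains its maximum at $e=0$, and
$g(0)=\Phi^{*}+M\Omega(\rho/r)^{\alpha}$. Since $y+\ell=x$, we infer from
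\eqref{order} that
$$
g(e)+g(e+\ell)\leq V(t,x+e+\ell)-v^{+}(t,y+e)
\leq\Phi^{*}+M\Omega(2\rho/r)^{\alpha}.
$$
Hence
$$
\big(g(0)-g(e)\big)+\big(g(0)-g(e+\ell)\big)
\geq(2-2^{\alpha})M\Omega(\rho/r)^{\alpha}.
$$
Integrate this over $e\in B_{\rho}$. As $g(0)-g\geq0$ and $\rho<r$, we obtain
$$
Ag(0)\geq c\rho^{-d-\sigma}\int_{B_{2\rho}}\big(g(0)-g(e)\big)\,de
\geq cM\Omega(\rho/r)^{\alpha}\rho^{-\sigma}\geq cM\Omega r^{-\sigma}.
$$
Together with \eqref{first} this gives
\begin{equation}\label{below}
LV(t,x)-Lv^{+}(t,y)\geq cM\Omega r^{-\sigma}.
\end{equation}

{\em Step 4. The contribution of $H$}. We have
$Dv^{-}(t,x)=\xi':=(\xi+\zeta)/\lambda$, where
$\zeta=\eta N_{2}\Omega D\phi(x)$. By \eqref{first},
$$
|\zeta|\leq\frac{\eta N_{2}}{\alpha M}|\xi|\leq\frac{|\xi|}{2},
\quad|\xi'|\leq3|\xi|.
$$
Recall that $1\leq\Theta\leq\Omega r^{-\sigma}$. It follows from
\eqref{pair} that
$$
LV(t,x)-Lv^{+}(t,y)\leq H(t,y,\xi)-\lambda H(t,x,\xi')
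+N\varepsilon|\xi|^{\gamma}+N\Omega r^{-\sigma}.
$$
By \eqref{H3}, \eqref{gain}, and the first inequality in \eqref{lip},
respectively,
\begin{align*}
H(t,y,\xi)-H(t,x,\xi)&\leq\varepsilon|\xi|^{\gamma}+K,\\
H(t,x,\xi)-\lambda H(t,x,\xi/\lambda)&\leq K-\eta K^{-1}|\xi|^{\gamma},\\
\lambda H(t,x,\xi/\lambda)-\lambda H(t,x,\xi')
&\leq N\eta M^{-1}(1+|\xi|^{\gamma}).
\end{align*}
Adding these inequalities and using \eqref{below}, we arrive at
$$
cM\Omega r^{-\sigma}\leq
\big(N_{4}\varepsilon+N_{4}\eta M^{-1}-\eta K^{-1}\big)|\xi|^{\gamma}
+N_{4}\Omega r^{-\sigma},
$$
where $c$ and $N_{4}$ are independent of $M$, $\eta$, and $\varepsilon$.
Choose $M$ so large that $cM>N_{4}$ and $M\geq2KN_{4}$, and take
$N_{1}\geq M$. Then $\varepsilon\leq\eta/M$, the coefficient of
$|\xi|^{\gamma}$ is nonpositive, and we have a contradiction. This proves
the lemma.

Now we fix $\kappa\in(0,1)$ such that
$$
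\kappa^{\alpha}\leq1/2,\quad2N_{1}\kappa^{\alpha-\beta}\leq1/2,
$$
and put $\eta=\kappa^{\alpha}$, $\varepsilon=\eta/N_{1}$. From here on we
require that $N_{0}\bar f\leq\varepsilon$. Decreasing $\rho_{0}$ does not
affect \eqref{morrey}, so we may also assume that
$\omega(\rho_{0})\leq\varepsilon$. Set $r_{j}=\kappa^{j}\rho_{0}$.

\begin{lemma}\label{lem4}
There is $j_{0}$, depending only on $d,\sigma,\gamma,K,p,\bar f$, and
$\rho_{0}$, such that for $r=r_{j}$, $j\geq j_{0}$, and all $t,x,y$
\begin{equation}\label{osc}
|u(t,x)-u(t,y)|\leq w_{r}(t,x)+w_{r}(t,y)
+N\bar fr^{\beta}(1+|x-y|/r)^{\alpha}.
\end{equation}
\end{lemma}

Proof. Let $\Omega_{j}$ be the least number
$\Omega\geq\Theta_{r_{j}}r_{j}^{\sigma}$ for which \eqref{two} holds with
$r=r_{j}$ and $v^{\pm}=v^{\pm}_{r_{j}}$. We have to show that
$\Omega_{j}\leq N\bar fr_{j}^{\beta}$ for $j\geq j_{0}$.

First we estimate $\Omega_{0}$. Write $v^{\pm}=v^{\pm}_{\rho_{0}}$ and fix
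$t_{1}\leq T$. By periodicity and boundedness, the function
$v^{-}(t,x)-v^{+}(t,y)-(t_{1}-t)$, considered for $t\leq t_{1}$, attains its
maximum at a point $(t,x,y)$. There the gradients of $v^{\pm}$ vanish and
$\partial_{t}v^{-}(t,x)-\partial_{t}v^{+}(t,y)\geq-1$. Keeping only the
integration over the unit cube in the definition of $A$, we get
$$
Av^{-}(t,x)-Av^{+}(t,y)\geq c\Big(v^{-}(t,x)-v^{+}(t,y)
+\int_{\bT^{d}}(v^{+}-v^{-})(t,\cdot)\Big).
$$
The last integral is nonnegative. By Lemma \ref{lem2} and \eqref{H1} we
conclude that
$$
c\big(v^{-}(t,x)-v^{+}(t,y)\big)\leq1+2K+2\Theta_{\rho_{0}}.
$$
Hence $\sup v^{-}(t_{1},\cdot)-\inf v^{+}(t_{1},\cdot)\leq N\Theta_{\rho_{0}}$,
and $\Omega_{0}\leq N\Theta_{\rho_{0}}$.

Next, Lemmas \ref{lem2} and \ref{lem3} and our choice of $\eta$ give
$$
v^{-}_{r_{j}}(t,x)-v^{+}_{r_{j}}(t,y)
\leq2N_{1}\kappa^{\alpha}\Omega_{j}(1+|x-y|/r_{j+1})^{\alpha}.
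$$
By \eqref{wdiff}, passing from $v^{\pm}_{r_{j}}$ to $v^{\pm}_{r_{j+1}}$
increases the left-hand side by at most $N\bar fr_{j}^{\beta}$. Thus
$$
\Omega_{j+1}\leq2N_{1}\kappa^{\alpha}\Omega_{j}+N\bar fr_{j}^{\beta}
+\Theta_{r_{j+1}}r_{j+1}^{\sigma}.
$$
For $a_{j}=\Omega_{j}r_{j}^{-\beta}$ this means that
$$
a_{j+1}\leq\tfrac12a_{j}+N\bar f+Nr_{j+1}^{\mu}.
$$
Since $a_{0}\leq N\Theta_{\rho_{0}}\rho_{0}^{-\beta}$, iteration yields
$a_{j}\leq N\bar f$ for all $j\geq j_{0}$, with $j_{0}$ as stated.
This proves the lemma.

We can now absorb the gradient term in the equation for $u$.

{\bf End of the proof of Theorem \ref{thm1}}. Let $r=r_{j}$, $j\geq j_{0}$,
and $S=r^{\sigma}$. Since $\int DG_{S}=0$ and $\int G_{S}=1$,
$$
DP_{S}u(t,x)=\iint DG_{S}(x-y)G_{S}(x-y')
\big(u(t-S,y)-u(t-S,y')\big)\,dy\,dy'.
$$
By \eqref{heat}, \eqref{osc}, and \eqref{wmean},
\begin{equation}\label{smooth}
|DP_{S}u|\leq Nr^{-1}\big(P_{S}w_{r}+\bar fr^{\beta}\big)
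\leq N\bar fr^{\sigma-1-\mu}.
\end{equation}

Put
$$
b=\max(1,\bar fr_{j_{0}}^{-\mu}),\quad
Y=\sup_{\bR^{d+1}_{T}}\frac{|Du|^{\gamma}}{h+b},\quad F=(1+Y)(h+b).
$$
The number $Y$ is finite because $u\in\cC$. By \eqref{eq} and \eqref{coerc}
we have $|Lu|\leq NF$. Differentiating the second formula in
\eqref{duhamel} for $g=u$ and using \eqref{smooth} and
Corollary \ref{cor1}, we find that
$$
|Du|\leq N\bar fr^{\sigma-1-\mu}
+N\int_{0}^{S}\tau^{-1/\sigma}P_{\tau}F\,d\tau
\leq Nr^{\sigma-1}\big(\bar fr^{-\mu}+F\big).
$$
At a given point $z$ the number $\rho_{*}=(\bar f/F(z))^{1/\mu}$ does not
exceed $r_{j_{0}}$, because $F\geq b$. So we can take $j\geq j_{0}$ with
$\kappa\rho_{*}<r_{j}\leq\rho_{*}$. This gives
$|Du|\leq N\bar f^{1/\gamma'}F^{1/\gamma}$ at every point, that is,
$$
Y\leq N_{5}\bar f^{\gamma-1}(1+Y).
$$
We finally fix $\bar f\in(0,1]$ so that $N_{0}\bar f\leq\varepsilon$ and
$N_{5}\bar f^{\gamma-1}\leq1/2$. Then $Y\leq1$, and by \eqref{h}
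$$
|Du|^{\gamma}\leq h+b\leq\bM_{p}f+2+b.
$$
This is \eqref{point}, and the proof is complete.

\section{Proof of Theorem \protect\ref{thm2}}

We use two facts from the linear theory, valid for $q\in(1,\infty)$. First,
the norms $\|Au\|_{L_{q}}$ and $\|(-\Delta)^{\sigma/2}u\|_{L_{q}}$ are
comparable on $H^{\sigma}_{q}(\bT^{d})$. Second, $L$ is an isomorphism of
$W_{q}(T)$ onto $L_{q}((0,T)\times\bT^{d})$, with inverse
$L^{-1}g=\int_{0}^{\infty}P_{\tau}g\,d\tau$. The constants depend only on
$d,\sigma,K,q$, and $T$. For $\bR^{d}$ in place of $\bT^{d}$ see
\cite{DK_12}, \cite{MP_14}, \cite{Zh_13}. These are bounds for Fourier
multipliers, and they pass to the torus by de Leeuw's theorem \cite{dL_65}.

{\em The estimate in (i)}. By \eqref{heat}, for $\tau\leq T$ the
periodization of $|DG_{\tau}(y)|$ is at most
$N(\tau^{1/\sigma}+|y|)^{-d-1}$ on the period cube centered at the origin.
As a function of $(\tau,y)$, this majorant is in weak
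$L_{(d+\sigma)/(d+1)}$. The condition $q\geq(d+\sigma)/\mu$ is the same as
$1/q-1/(\gamma q)\leq(\sigma-1)/(d+\sigma)$. Hence the weak Young inequality
gives the embedding
\begin{equation}\label{embed}
\|Du\|_{L_{\gamma q}}\leq N\|Lu\|_{L_{q}},\quad u\in W_{q}(T).
\end{equation}
Also, by \eqref{lip} and H\"older's inequality, on any time interval,
\begin{multline}\label{nem}
\|H(\cdot,Du_{1})-H(\cdot,Du_{2})\|_{L_{q}}\\
\leq N\big\|1+|Du_{1}|+|Du_{2}|\big\|^{\gamma-1}_{L_{\gamma q}}
\|Du_{1}-Du_{2}\|_{L_{\gamma q}}.
\end{multline}

Moving $H(t,x,0)$ to the right-hand side of \eqref{eq} and increasing $K$,
we may assume that $H(t,x,0)=0$. Then a solution $u\in W_{q}(T)$ satisfies
\eqref{eq} in all of $\bR^{d+1}_{T}$. Take $p=(1+q)/2$. For $r\leq1/2$,
H\"older's inequality gives
$$
r^{\mu}[f]_{p,r}(z)\leq Nr^{\mu-(d+\sigma)/q}\|f\|_{L_{q}(Q_{r}(z))}.
$$
We can therefore choose $\rho_{0}\leq1/2$, depending only on the quantities
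listed in the theorem, so that the right-hand side is at most $\bar f/2$
for all $z$ and $r\leq\rho_{0}$.

Mollify $u$ with kernels supported in $\{t>0\}$. This produces
$u_{n}\in\cC$ that vanish for $t\leq0$ and converge to $u$ in $W_{q}(T)$.
By \eqref{embed} and \eqref{nem}, the functions
$f_{n}=Lu_{n}+H(t,x,Du_{n})$ converge to $f$ in $L_{q}$. So they satisfy
\eqref{morrey} for large $n$. Theorem \ref{thm1} and the boundedness of
$\bM_{p}$ in $L_{q}$ give, in the limit,
$$
\|\,|Du|^{\gamma}\|_{L_{q}}\leq N(1+\|f\|_{L_{q}}).
$$
Hence $Lu=f-H(t,x,Du)$ is bounded in $L_{q}$, and \eqref{maxreg} follows from
the linear theory. The argument gives the same bound for solutions of class
$W_{q}(S)$ with any $S\leq T$.

{\em Uniqueness and existence in (i)}. If two solutions agree for
$t\leq S$, then by \eqref{embed} and \eqref{nem} they agree for
$t\leq S+\tau$, as soon as $\|1+|Du_{1}|+|Du_{2}|\|_{L_{\gamma q}}$ is small
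enough on $(S,S+\tau)$. One $\tau>0$ serves for all $S$, so the solution is
unique.

Let $S\in[0,T]$ be the supremum of the times up to which a solution exists.
By uniqueness and the bound just proved, there is a solution
$u\in W_{q}(S)$. Suppose that $S<T$ and put
$u^{0}=L^{-1}(I_{t<S}Lu)\in W_{q}(T)$. On the ball of radius $\theta$ in
$L_{q}((S,S+\tau)\times\bT^{d})$, whose elements we extend by zero,
consider the map
$$
g\mapsto f-H(t,x,Du^{0}+DL^{-1}g).
$$
By \eqref{embed} and \eqref{nem}, its Lipschitz constant is at most $1/2$ if
$\theta$ and $\tau$ are small. After decreasing $\tau$, the image of zero
has norm at most $\theta/2$. So the map has a fixed point $g$, and
$u^{0}+L^{-1}g$ is a solution up to the time $S+\tau$. This contradicts the
definition of $S$. Thus $S=T$.

{\em Proof of (ii)}. The condition $q\geq d/\mu$ ensures that
$H^{\sigma}_{q}(\bT^{d})$ is embedded into $W^{1}_{\gamma q}(\bT^{d})$.
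Hence, by \eqref{nem}, the free terms $f_{n}$ corresponding to
mollifications $u_{n}$ of $u$ converge to $f$ in $L_{q}(\bT^{d})$. Regard
$u_{n}$ as elements of $\cC$ independent of $t$. With $p=(1+q)/2$ we now have
$$
r^{\mu}[f_{n}]_{p,r}(t,x)\leq Nr^{\mu-d/q}\|f_{n}\|_{L_{q}(B_{r}(x))},
$$
and $\bM_{p}f_{n}$ is the usual maximal function in $x$. As above,
Theorem \ref{thm1} bounds $|Du|^{\gamma}$ in $L_{q}(\bT^{d})$. The equation
then bounds $Au$, and with it $(-\Delta)^{\sigma/2}u$. This finishes the
proof of Theorem \ref{thm2}.

\end{document}
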